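\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Proper cubulations need not be locally finite]{A finite dimensional proper cubulation cannot always be made locally finite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an infinite finitely presented torsion-free group that acts metrically properly on a product of four trees, although each of its actions on a locally finite $CAT(0)$ cube complex is trivial. This answers a question of Cornulier.
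\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Sageev's construction \cite{Sageev} turns a family of walls in a group into an action on a $CAT(0)$ cube complex, or {\em cubing}. The walls can often be chosen so that the action is {\em proper}. We always use this word in the metric sense: for each vertex $o$ and each $r$, only finitely many group elements move $o$ by at most $r$. When the action is not cocompact, the cubing may fail to be small in two ways. It may have cubes of every dimension, and it may have vertices of infinite valence.

In \cite[\S 2.A]{Cornulier} Cornulier considered the finitely generated groups that act properly on a finite dimensional cubing, those that act properly on a locally finite cubing, and those that act properly on a cubing with both properties. He asked whether these three classes are distinct. Thompson's group $F$ lies in the second class and not in the first (see \cite{Farley, Wright, Cornulier}), and Jankiewicz and Wise \cite{JW} have given a $2$-dimensional group with the same behaviour. What remains is the opposite direction:

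\begin{question}\label{quest:main}
If a finitely generated group acts properly on a finite dimensional cubing, must it act properly on a locally finite cubing (of finite dimension or not)?
\end{question}

Some weaker phenomena are known. Cornulier observed that a group may act on a tree with unbounded orbits and yet have no non-trivial action on a locally finite, finite dimensional cubing, but the action on the tree is not proper. Button \cite{Button} gives groups, such as the second Houghton group, that act with finite stabilizers on a finite product of trees but not on a finite product of locally finite trees. In another direction, Genevois \cite{Genevois} constructs for each $n$ a cocompactly cubulated group that fixes a point in every cubing of dimension $n$.

We show that the answer to Question~\ref{quest:main} is no, even for finitely presented groups, and even if one only asks for a non-trivial action on a locally finite cubing:

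\begin{thm}\label{thm:main}
There is an infinite torsion-free group $G^0$, with a finite $2$-dimensional classifying space, such that
\begin{enumerate}
\item $G^0$ acts properly on a product of four simplicial trees;
\item every action of $G^0$ on a locally finite cubing, of finite or infinite dimension, is trivial.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:classes}
Cornulier's three classes are pairwise distinct, and neither of the first two contains the other.
\end{cor}

If we only wish to rule out proper actions, then one of the trees can be spared:

\begin{thm}\label{thm:three}
There is a finitely presented torsion-free group that acts properly on a product of three trees and has an infinite vertex stabilizer in each of its actions on a locally finite cubing.
\end{thm}

The dimension three is optimal here. Indeed the tower argument of \cite[II.5.27]{BH} shows that a finitely presented group acting freely on a $2$-dimensional cubing also acts freely and cocompactly on one.

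Our groups are amalgams of cocompact lattices in products of two trees. Local finiteness enters through the next result. Note that the subgroup $\Delta$ in its statement may be a free group of infinite index.

\begin{thm}\label{thm:orbits}
Let $\Lambda<\Aut(T_1)\times\Aut(T_2)$ act freely and cocompactly on a product of two regular trees of finite valence $\ge3$, and suppose that no finite index subgroup of $\Lambda$ maps onto $\Z$. Let $\Delta<\Lambda$ act cocompactly on $T_1$ and cocompactly on $T_2$. Then in any action of $\Lambda$ on a locally finite cubing, a half-space with finite $\Delta$-orbit has finite $\Lambda$-orbit.
\end{thm}

We apply this to a simple lattice $\Lambda$, so that finite orbits are fixed points. We glue $\Lambda$ along $\Delta$ to an arithmetic lattice $\Gamma$, in such a way that $\Delta$ fixes a vertex in one of the two trees of $\Gamma$. Then $\Delta$ permutes the half-spaces coming from this tree with finite orbits, but non-trivially. Hence these half-spaces cannot occur in a locally finite cubing. A second copy of $\Lambda$ disposes of the second tree of $\Gamma$. For the amalgam to act properly on a product of trees we need $\Delta$ to be malnormal in $\Gamma$, and this dictates the choice of $\Gamma$. An amalgam of a simple lattice and an arithmetic lattice over a free group is also used, for a different purpose, in \cite{cd3}.

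We do not know the answer to the following related

\begin{question}
Suppose that a finitely generated group acts properly on a finite dimensional cubing, and also on a locally finite cubing. Does it act properly on a cubing with both properties?
\end{question}

\bigskip

In Section~\ref{sec:halfspaces} we collect what we need about half-spaces, with no restriction on the dimension.

In Section~\ref{sec:lattices} we describe the half-spaces of any cubing on which a lattice acts, and we prove Theorem~\ref{thm:orbits}.

In Section~\ref{sec:diagonal} we find the free group $\Delta$ inside a simple lattice, and in Section~\ref{sec:arithmetic} we embed it in an arithmetic lattice.

In Section~\ref{sec:proper} we form the amalgam and construct its proper action. Theorems~\ref{thm:main} and~\ref{thm:three} are deduced in Section~\ref{sec:applications}.

\section{Half-spaces of cubings.}\label{sec:halfspaces}

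Groups act on cubings by cubical automorphisms. A cubing $X$ is {\em locally finite} if each vertex lies in finitely many edges. We denote by $d$ the combinatorial distance between vertices.

We use the following classical facts (see \cite{Sageev, Chepoi}). Each edge of $X$ is dual to a hyperplane, which divides the vertex set into two {\em half-spaces}. The distance $d(x,y)$ is the number of half-spaces that contain $x$ but not $y$. In particular an automorphism preserving each half-space is the identity. Any three vertices have a {\em median}: a vertex lying on a geodesic between any two of them, and in each half-space that contains two of them.

\begin{defn}[essential orbits]
For a set $\mathcal K$ of half-spaces, let $d_{\mathcal K}(x,y)$ be the number of members of $\mathcal K$ that contain $x$ but not $y$. This function satisfies the triangle inequality.

Let a group $H$ act on $X$ and let $o$ be a vertex. An $H$-orbit of half-spaces is {\em essential} if infinitely many of its members contain $o$ and infinitely many do not. This does not depend on $o$.
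\end{defn}

\begin{lem}\label{lem:bounded}
Suppose that $H$ is finitely generated and that $\mathcal K$ is a union of $H$-orbits of half-spaces, none of them essential. Then for each vertex $o$ the function $h\mapsto d_{\mathcal K}(o,ho)$ is bounded on $H$.
\end{lem}

\begin{proof}
Fix a finite symmetric generating set. For all but finitely many orbits $\Omega$ we have $d_\Omega(o,so)=0$ for each generator $s$, and hence $d_\Omega(o,ho)=0$ for each $h\in H$. For any orbit $\Omega$, the number $d_\Omega(o,ho)$ is at most the number of members of $\Omega$ that contain $o$. It is also at most the number of members that avoid $ho$, which equals the number that avoid $o$. One of these two bounds is finite when $\Omega\subset\mathcal K$.
\end{proof}

\begin{defn}[filling subgroups]
Let $\Lambda$ act on $X$. A subgroup $\Delta$ {\em fills} $\Lambda$ for this action if for each vertex $o$ there is a constant $C$ with the following property: for every $\lambda\in\Lambda$, at most $C$ half-spaces contain the whole orbit $\Delta o$ and avoid $\lambda o$.
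\end{defn}

\begin{lem}\label{lem:fill}
Suppose that $X$ is locally finite and that $\Delta$ fills $\Lambda$. Then each $\Delta$-invariant half-space $\h$ has finite $\Lambda$-orbit.
\end{lem}

\begin{proof}
First let $x$ be any vertex, and let $y$ be a vertex of $\h$ closest to $x$. A half-space $\kk$ that contains $y$ and avoids $x$ must contain $\h$. Otherwise pick $z\in\h\setminus\kk$. The median of $x,y,z$ lies in $\h\setminus \kk$ and on a geodesic from $x$ to $y$, so it is closer to $x$ than $y$ is. Thus $d(x,\h)$ is at most the number of half-spaces that contain $\h$ and avoid $x$.

Now choose $o\in\h$. Since $\Delta o\subset\h$, the distance $d(o,\lambda^{-1}\h)=d(\lambda o,\h)$ is bounded independently of $\lambda\in\Lambda$. The same argument applies to the complement of $\h$. So there is a ball of $X$ that meets both sides of every $\Lambda$-translate of the hyperplane bounding $\h$. Each of these hyperplanes is dual to an edge of the ball, and the ball is finite.
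\end{proof}

\section{Actions of lattices in products of two trees.}\label{sec:lattices}

\begin{defn}[lattices]
Let $T_1,T_2$ be regular trees of finite valence $\ge3$. In this paper a {\em lattice} is a subgroup $\Gamma<\Aut(T_1)\times\Aut(T_2)$ that acts freely and cocompactly on the square complex $T_1\times T_2$. We call it {\em rigid} if none of its finite index subgroups maps onto $\Z$.

We write $V_i$ for the stabilizer in $\Gamma$ of a vertex of $T_i$. It acts freely and cocompactly on the other tree, so it is finitely generated. The stabilizers of any two vertices of $T_i$ are commensurable.
\end{defn}

A subset $M$ of a $\Gamma$-set is {\em commensurated} if $M\triangle\gamma M$ is finite for all $\gamma\in\Gamma$. The aim of this section is the following:

\begin{prop}\label{prop:split}
Let a rigid lattice $\Gamma$ act transitively on a set $\Omega$. Suppose that it commensurates an infinite subset $M$ with infinite complement. Then for some $i\in\{1,2\}$ all the orbits of $V_i$ in $\Omega$ are finite.
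\end{prop}

This is a superrigidity statement of the kind proved in \cite{Shalom, Monod} and, for cubings, in \cite{CFI, CM}. For direct products see \cite{MNZ}. We give a proof because we can make no assumption on the dimension or on fixed points at infinity. The method is to apply a Bochner formula to a harmonic function of finite flux. It comes from the study of ends of K\"ahler manifolds (see \cite{NR, DG}).

We begin with a cut and paste argument.

\begin{lem}\label{lem:linear}
Let a finitely presented group $\Gamma$ act transitively on an infinite set. Suppose that in the Schreier graph the ball of radius $R$ about a base point has $O(R)$ vertices. Then a finite index subgroup of $\Gamma$ maps onto $\Z$.
\end{lem}

\begin{proof}
Take a finite presentation whose relators have length at most $m$, with $m\ge1$. Let $\rho$ be the distance to the base point in the labelled Schreier graph. Let $W_n$ be the full subgraph on $\{|\rho-n|\le m\}$, equipped with the function $\rho-n$. By the growth assumption, infinitely many $W_n$ have size below some fixed bound. So there are $n>m$ and $n'>n+2m$ and an isomorphism $W_{n'}\to W_n$ that respects the labels and the functions.

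For each $k\in\Z$ take a copy of the full subgraph on $\{n-m\le\rho\le n'+m\}$, and glue $W_{n'}$ in the copy $k$ to $W_n$ in the copy $k+1$. The height $\rho+k(n'-n)$ is well defined on the resulting graph, and each copy is the full subgraph on an interval of heights. Every vertex is represented by a point with $n\le\rho\le n'$ in some copy, and the paths of length $\le m$ from this vertex stay in that copy. Hence the labels define an action of $\Gamma$ on the vertex set. Each vertex has a neighbour of smaller height, so all orbits are infinite.

This action commutes with the shift action of $\Z$, which is free and has finitely many orbits. The stabilizer in $\Gamma$ of a $\Z$-orbit has finite index, and it acts on that orbit as a non-trivial group of translations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The square complex $Y=\Gamma\backslash(T_1\times T_2\times\Omega)$ is a connected covering of the finite complex $Z=\Gamma\backslash(T_1\times T_2)$. Its edges are {\em horizontal} or {\em vertical} according as they come from $T_1$ or $T_2$. At each vertex, each pair consisting of an outgoing horizontal edge and an outgoing vertical edge forms exactly one corner of a square.

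Choose a lift $\tilde z$ of each vertex $z$ of $Z$, and let $A$ be the set of all vertices $[\tilde z,\omega]$ with $\omega\in M$. Both $A$ and its complement are infinite. Since $M$ is commensurated, only finitely many edges join $A$ to its complement. Fix a vertex $y_0$ of $Y$.

\medskip
\noindent{\em Step 1. There is a non-constant, $1$-Lipschitz, harmonic function $v$ on the vertices of $Y$, with $v(y_0)=0$, such that for all $R>0$}
\begin{equation}\label{eq:energy}
\sum_{e\text{ has an endpoint in }\{|v|<R\}}|dv(e)|^2\ \le\ 2R+2 .
\end{equation}

Exhaust the vertex set by finite sets $E_n$. Let $u_n$ be the function that is harmonic on $E_n$ and agrees with the indicator function of $A$ elsewhere. It takes values in $[0,1]$. The {\em flux} of a function $u$ into a set $B$ is the sum of $u(y')-u(y)$ over the edges from $y\notin B$ to $y'\in B$. It does not change when we add to $B$, or remove from $B$, a vertex at which $u$ is harmonic. So for $0\le t<1$ the flux of $u_n$ into $\{u_n>t\}$ equals its flux $\varphi_n$ into $A$. The former is a non-empty sum of positive terms, hence $\varphi_n>0$.

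Put $v_n=(u_n-u_n(y_0))/\varphi_n$. For every real $t$, the sum of $|dv_n(e)|$ over the edges joining $\{v_n\le t\}$ to $\{v_n>t\}$ is at most $1$. It follows that $v_n$ is $1$-Lipschitz. Integrating over $t\in[-R-1,R+1]$ gives \eqref{eq:energy} for $v_n$. Let $v$ be the pointwise limit of a subsequence. It is harmonic and $1$-Lipschitz, and it satisfies \eqref{eq:energy}. Its flux into $A$ is $1$, so it is not constant.

\medskip
\noindent{\em Step 2. The cochain $\alpha=dv$ takes equal values on opposite sides of each square, when these are oriented in parallel.}

For a $1$-cochain $\beta$, let $\dv\beta(y)$ be the sum of its values on the edges leaving $y$, and let $d\beta(Q)$ be the sum of its values around the oriented square $Q$. Write $\beta=\beta_1+\beta_2$ for its horizontal and vertical parts. The product $d\beta_1(Q)\,d\beta_2(Q)$ is the sum, over the four corners of $Q$, of $-\beta(e)\beta(f)$, where $e$ and $f$ are the two edges leaving the corner. When $\beta$ has finite support, summing over all corners of $Y$ gives
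$$\langle d\beta_1,d\beta_2\rangle=-\langle\dv\beta_1,\dv\beta_2\rangle .$$
The cross terms in $\|d\beta\|^2+\|\dv\beta\|^2$ therefore cancel, and we get
\begin{equation}\label{eq:bochner}
\|d\beta_1\|^2\le\|d\beta\|^2+\|\dv\beta\|^2 .
\end{equation}

For $R\ge1$ let $\chi(y)=\min(1,\max(0,2-d(y_0,y)/R))$. Let $\beta(e)$ be $\alpha(e)$ times the mean of $\chi$ over the two endpoints of $e$. We have $d\alpha=0$ and $\dv\alpha=0$, and $\chi$ is $\frac1R$-Lipschitz. So $|d\beta(Q)|$ and $|\dv\beta(y)|$ are at most $\frac2R\sum|\alpha(e)|$, the sum being over the edges of $Q$ or the edges at $y$. They vanish unless these edges lie within $2R+2$ of $y_0$, where $|v|\le 2R+2$. Since $Y$ has bounded valence, \eqref{eq:energy} shows that the right side of \eqref{eq:bochner} is $O(1/R)$. On a given square we have $\beta=\alpha$ for large $R$. Thus $d\alpha_1=0$, and then $d\alpha_2=0$ too.

\medskip
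\noindent{\em Step 3. Conclusion.}

After exchanging the factors if necessary, we may assume that $\alpha(e_0)\neq0$ for a horizontal edge $e_0$. Suppose that $V_1$ has an infinite orbit in $\Omega$. By transitivity and commensurability, all orbits of all vertex stabilizers of $T_1$ are then infinite. Call a connected component of the graph of vertical edges a {\em leaf}. A leaf is the image of some $\{x\}\times T_2\times\{\omega\}$, so every leaf is infinite. By completing squares along vertical paths we also see:

\smallskip
$(*)$ if a horizontal edge $e$ leads from a leaf $P$ to a leaf $P'$, then an edge parallel to $e$ leads from each vertex of $P$ to $P'$.
\smallskip

We claim that there are finitely many leaves. (The argument is the one used for normal subgroups in \cite[\S2]{MNZ}.) Only finitely many leaves meet both $A$ and its complement. If there are infinitely many leaves, then one of them avoids one of these two sets, say $A$. By $(*)$, a leaf adjacent to a leaf that meets $A$ in a finite set also meets $A$ in a finite set. As $Y$ is connected, all leaves meet $A$ in a finite set. So no leaf is contained in $A$, only finitely many leaves meet $A$, and $A$ is finite. This contradiction proves the claim.

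By the claim and $(*)$, all vertices of $Y$ lie within a bounded distance of the leaf $P_0$ through the origin of $e_0$. By $(*)$ and Step~2, each vertex of $P_0$ lies on an edge $e$ with $|\alpha(e)|=|\alpha(e_0)|$. So \eqref{eq:energy} implies that the ball of radius $R$ about $y_0$ contains $O(R)$ vertices of $P_0$, and hence $O(R)$ vertices of $Y$. The map $\omega\mapsto[\tilde z,\omega]$ from the Schreier graph of $\Omega$ to $Y$ is injective and Lipschitz. Lemma~\ref{lem:linear} now contradicts the rigidity of $\Gamma$.
\end{proof}

\begin{cor}\label{cor:types}
Let a rigid lattice $\Gamma$ act on a cubing. The set of half-spaces has a $\Gamma$-invariant partition $\HH_0\sqcup\HH_1\sqcup\HH_2$ such that, for each vertex $o$ and for $i=1,2$:
\begin{enumerate}
\item in $\HH_i$ all $\Gamma$-orbits are infinite and all $V_i$-orbits are finite;
\item $d_{\HH_0}(o,\gamma o)$ is bounded for $\gamma\in\Gamma$, and $d_{\HH_i}(o,\gamma o)$ is bounded for $\gamma\in V_i$.
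\end{enumerate}
\end{cor}

\begin{proof}
Let $\HH_0$ be the union of the $\Gamma$-orbits that are not essential. In an essential orbit, the half-spaces containing $o$ form a commensurated subset to which Proposition~\ref{prop:split} applies. We put this orbit in $\HH_1$ if $V_1$ has finite orbits on it, and in $\HH_2$ otherwise. This gives (1), and (2) follows from Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
A finite index subgroup of $\Delta$ is still cocompact on each tree. So we may assume that $\Delta$ preserves the given half-space, and by Lemma~\ref{lem:fill} it is enough to show that $\Delta$ fills $\Lambda$.

Apply Corollary~\ref{cor:types} to $\Lambda$. By cocompactness there is a finite set $E\subset\Lambda$ with $\Lambda=\Delta EV_1=\Delta EV_2$. Fix a vertex $o$, let $\lambda\in\Lambda$, and consider the half-spaces that contain $\Delta o$ and avoid $\lambda o$. At most $d_{\HH_0}(o,\lambda o)$ of them are in $\HH_0$. For $i=1,2$ write $\lambda=\delta a\gamma$ with $\delta\in\Delta$, $a\in E$ and $\gamma\in V_i$. Then the number of them in $\HH_i$ is at most
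$$d_{\HH_i}(\delta o,\lambda o)\le d(o,ao)+d_{\HH_i}(o,\gamma o).$$
All three bounds are bounded independently of $\lambda$.
\end{proof}

\section{A diagonal subgroup of a simple lattice.}\label{sec:diagonal}

Simple lattices were first constructed by Burger and Mozes \cite{BM}. We need one whose two trees have the same valence. Let $T$ be the $6$-regular tree. Radu \cite[Corollary IV]{Radu} constructed a group acting simply transitively on the vertices of $T\times T$ that has a simple subgroup $\Lambda$ of index $4$. Being infinite and simple, $\Lambda$ has no proper finite index subgroup. So it preserves the factors and their bipartitions, it acts freely on the square complex, and it is a rigid lattice. From now on $\Lambda$ denotes this group.

\begin{lem}\label{lem:diagonal}
There are a finite connected $6$-regular graph $\Theta$ and an embedding of $\Delta=\pi_1\Theta$ in $\Lambda$ such that each factor of $T\times T$ is $\Delta$-equivariantly isomorphic to the universal cover $\widetilde\Theta$.
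\end{lem}

\begin{proof}
We use a counting argument in the style of Leighton \cite{Leighton}. A corner of $Z=\Lambda\backslash(T\times T)$ is a triple $(z,e,f)$, where $e$ is a horizontal and $f$ a vertical edge leaving the vertex $z$. Each corner $c$ has an opposite corner $\bar c\neq c$ in the same square.

For each vertex $z$ of $Z$, and each bijection $\mu$ from the six horizontal edges to the six vertical edges leaving $z$, take one vertex with six half-edges, labelled by the corners $(z,e,\mu(e))$. Each corner labels exactly $5!$ half-edges. So we can pair the half-edges labelled $c$ with those labelled $\bar c$. Let $\Theta$ be a component of the resulting graph. We map it to $Z$ by sending an edge labelled $c,\bar c$ to the diagonal that joins these corners.

This map induces a homomorphism $\Delta\to\Lambda$ and lifts to an equivariant map $\widetilde\Theta\to T\times T$. The composition with either projection is a map of graphs $\widetilde\Theta\to T$ that is bijective on the edges at each vertex. It is therefore an isomorphism. In particular $\Delta\to\Lambda$ is injective.
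\end{proof}

\section{Malnormal subgroups of an arithmetic lattice.}\label{sec:arithmetic}

For $i\in\{1,2\}$ we write $i'=3-i$. A {\em uniform subdivision} of a graph divides all edges into the same number of edges. We keep the graph $\Theta$ and the group $\Delta$ of Lemma~\ref{lem:diagonal}. In this section we prove:

\begin{prop}\label{prop:gamma}
There is a rigid lattice $\Gamma<\Aut(T_1)\times\Aut(T_2)$, all of whose non-trivial normal subgroups have finite index, with the following property. For $i=1,2$ there is an isomorphism from $\Delta$ to a subgroup $\Delta_i<\Gamma$ such that
\begin{enumerate}
\item $\Delta_i$ fixes a vertex $x_i$ of $T_i$;
\item $\Delta_i$ preserves a subtree $S_i\subset T_{i'}$ that is equivariantly isomorphic to a uniform subdivision of $\widetilde\Theta$;
\item $S_i\cap\gamma S_i$ is finite for every $\gamma\in\Gamma\setminus\Delta_i$.
\end{enumerate}
\end{prop}

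\subsection{The lattice}

We need an extension of local fields that has even degree but no quadratic subextension. The field $\Q_2$ has a Galois extension $L_0$ with group $A_4$ (see \cite{Weil}). Let $U$ be the unramified extension of $\Q_2$ of degree $5$, and put $L=L_0U$. Then $L/U$ is again Galois with group $A_4$, and $A_4$ has no subgroup of index $2$.

\begin{lem}\label{lem:fields}
There is a Galois extension $k/F$ of totally real number fields, with $[F:\Q]$ even, and there are two primes $\p_1\ne\p_2$ of $F$ such that $F_{\p_i}\cong U$ and $k\otimes_FF_{\p_i}\cong L$.
\end{lem}

\begin{proof}
By Krasner's lemma and weak approximation there is a quartic $P\in\Q[x]$ with four real roots whose splitting field over $\Q_2$ is $L_0$. In the same way there is a totally real quintic field $C$ with $C\otimes\Q_2\cong U$.

Let $k_0$ be the splitting field of $(x^2-17)P$ over $\Q$. Its Galois group embeds in $\mathrm{Sym}(4)\times\Z/2$. Since $17$ is a square in $\Q_2$, the decomposition group of every prime above $2$ is $A_4\times\{1\}$. Let $F_0$ be the fixed field of this subgroup and let $g=[F_0:\Q]$. Then $g$ is even because $\sqrt{17}\in F_0$, and we have $F_0\otimes\Q_2\cong\Q_2^{\,g}$ and $k_0\otimes\Q_2\cong L_0^{\,g}$. The degrees of $k_0/\Q$ and of $L_0/\Q_2$ are prime to $5$. So $F=F_0C$ and $k=k_0C$ are as required, with any two primes of $F$ above $2$.
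\end{proof}

Recall that a subgroup $\Phi<\Gamma$ is {\em malnormal} if $\Phi\cap\gamma\Phi\gamma^{-1}=\{1\}$ for all $\gamma\in\Gamma\setminus\Phi$.

\begin{lem}\label{lem:arithmetic}
There is a rigid lattice $\Gamma<\Aut(T_1)\times\Aut(T_2)$ whose non-trivial normal subgroups have finite index, and which has malnormal subgroups $\Phi_1,\Phi_2$ as follows. The group $\Phi_i$ fixes a vertex $x_i$ of $T_i$. It acts freely and cocompactly on a subtree of $T_{i'}$ that is a uniform subdivision of the $33$-regular tree.
\end{lem}

\begin{proof}
We refer to \cite{Vigneras} for quaternion algebras and to \cite{Serre} for the tree of $\SL_2$. Fix an odd prime $\mathfrak q$ of $F$. Let $D_i$ be the quaternion algebra over $F$ that is ramified exactly at $\p_i$, at $\mathfrak q$ and at the real places. It exists because the number of these places is even. The algebras $D_1\otimes_Fk$ and $D_2\otimes_Fk$ are both split above $\p_1$ and $\p_2$, since $[L:U]$ is even. They have the same invariants at all other places. We identify them with a single algebra $D$.

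Let $\mathcal O_F$ be the ring of elements of $F$ that are integral outside $\{\p_1,\p_2\}$, and let $\mathcal O_k$ be its integral closure in $k$. Choose an $\mathcal O_F$-order $\mathcal M_i$ in $D_i$. The group $\Sigma=\mathrm{Gal}(k/F)$ acts on $D=D_i\otimes_Fk$ with fixed ring $D_i$; this gives one action for each $i$. In the group of elements of reduced norm $1$ of $\mathcal M_i\otimes\mathcal O_k$, choose a torsion-free subgroup $\Gamma_i$ of finite index. After intersecting it with its translates, we may assume that it is invariant under the $i$-th action of $\Sigma$. The groups $\Gamma_1$ and $\Gamma_2$ are commensurable. We put
$$\Gamma=\Gamma_1\cap\Gamma_2,\qquad \Phi_i=\Gamma\cap D_i .$$

We use two classical theorems (see \cite[Chapters I and VIII]{Margulis}). Consider the norm one group of a totally definite quaternion algebra, a finite set of finite places, and a subgroup that is arithmetic with respect to this set. First, the subgroup is a cocompact lattice in the product of the local groups at these places. Second, if the algebra splits at two of these places, then each of its normal subgroups is finite or of finite index.

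Thus $\Gamma$, $\Gamma_1$ and $\Gamma_2$ are torsion-free cocompact lattices in $\SL_2(L)\times\SL_2(L)$. They act freely and cocompactly on the product $T_1\times T_2$ of the two Bruhat--Tits trees. In each finite index subgroup of $\Gamma$, every non-trivial normal subgroup has finite index. This applies to the commutator subgroup, so $\Gamma$ is rigid.

Likewise $\Phi_i$ is a cocompact lattice in the product of the norm one groups of $D_i$ at $\p_i$ and at $\p_{i'}$. The first of these is compact, so $\Phi_i$ fixes a vertex $x_i$ of $T_i$ and acts freely on $T_{i'}$. The second is $\SL_2(U)$. Its tree has valence $2^5+1=33$, and a uniform subdivision of this tree embeds equivariantly in $T_{i'}$.

It remains to prove malnormality. Let $\delta\in\Phi_i\setminus\{1\}$. We first show that the centralizer $H$ of $\delta$ in $\Gamma_i$ is infinite cyclic. The element $\delta$ is not $\pm1$, so it is not central. As $D_i\otimes_F F_{\p_i}$ is a division algebra, $U[\delta]$ is a quadratic field extension of $U$. It does not embed in $L$ over $U$, so $L\otimes_UU[\delta]$ is a field. The elements of norm $1$ in this field form a compact group, which is the centralizer of $\delta$ in the $i$-th factor $\SL_2(L)$. Hence $H$ fixes a vertex of $T_i$ and acts freely on $T_{i'}$. So $H$ is a free group with non-trivial centre, and it is infinite cyclic.

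Now let $\gamma\in\Gamma$ be such that $\gamma\delta\gamma^{-1}\in\Phi_i$. The $i$-th action of $\Sigma$ fixes both $\delta$ and $\gamma\delta\gamma^{-1}$. Therefore $\gamma^{-1}\sigma(\gamma)\in H$ for all $\sigma\in\Sigma$. The group $\Sigma$ preserves $H\cong\Z$ and fixes $\delta$, so it acts trivially on $H$. The cocycle $\sigma\mapsto\gamma^{-1}\sigma(\gamma)$ is thus a homomorphism from a finite group to $\Z$, and it is trivial. We conclude that $\gamma\in D_i$, that is, $\gamma\in\Phi_i$.
\end{proof}

\subsection{Embedding the free group}

The next lemma is a routine small cancellation argument.

\begin{lem}\label{lem:embedding}
Let a group $\Phi$ act freely and cocompactly on a regular tree $\widetilde\Xi$ of finite valence $\ge6$. Then $\Delta$ embeds in $\Phi$ so as to preserve a subtree $S\subset\widetilde\Xi$ that is equivariantly isomorphic to a uniform subdivision of $\widetilde\Theta$, and so that $S\cap gS$ is finite for all $g\in\Phi\setminus\Delta$.
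\end{lem}

\begin{proof}
Let $\xi$ be a vertex of $\Xi=\Phi\backslash\widetilde\Xi$. We send all vertices of $\Theta$ to $\xi$. At each vertex of $\Theta$ we assign to the six outgoing edges six distinct edges leaving $\xi$. Orient the edges of $\Theta$. To immerse the $N$-fold subdivision of $\Theta$ in $\Xi$, it is enough to choose for each edge of $\Theta$ a reduced path of length $N$ whose first and last edges are prescribed by this assignment.

We use independent non-backtracking random walks of length $N$ with the prescribed first edges. The non-backtracking walk is an irreducible Markov chain on the oriented edges of $\Xi$, say of period $p$. Any two edges leaving $\xi$ have a common predecessor. So they all lie in one cyclic class, and the edges entering $\xi$ lie in the preceding class. Hence, as $N\to\infty$ through multiples of $p$, the probability that all walks have the prescribed last edges tends to a positive limit.

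Put $m=\lfloor N/2\rfloor$. A {\em window} is an oriented subpath of length $m$ in one subdivided edge of $\Theta$. Consider two distinct windows. If they share an edge and have opposite orientations, then their images in $\Xi$ differ, because the walk is reduced. Otherwise we reveal the walks one edge at a time. For the two images to agree, each edge of the later window must take a value that is determined by edges already revealed. This has probability at most $2^{-(m-1)}$. There are $O(N^2)$ pairs of windows. So for a suitable $N$ there is an immersion under which distinct windows have distinct images.

This immersion embeds $\Delta$ in $\Phi$, and the subdivided $\widetilde\Theta$ as a subtree $S\subset\widetilde\Xi$. We call the images of the edges of $\widetilde\Theta$ {\em long edges}. If $S\cap gS$ is infinite, then it contains a ray, and so a long edge of $S$. This long edge is covered by at most two long edges of $gS$. So it has an oriented subpath $J$ of length $m$ such that $g^{-1}J$ also lies in a long edge of $S$. The paths $J$ and $g^{-1}J$ have the same image in $\Xi$, so they lie over the same window. Thus $g^{-1}J=\delta J$ for some $\delta\in\Delta$. Since the action is free, $g=\delta^{-1}$.
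\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Apply Lemma~\ref{lem:embedding} to the action of $\Phi_i$ on the $33$-regular tree of Lemma~\ref{lem:arithmetic}. We obtain $\Delta_i<\Phi_i$ and $S_i\subset T_{i'}$ that satisfy (1) and (2), and that satisfy (3) for $\gamma\in\Phi_i$.

Let $\gamma\in\Gamma$ and suppose that $S_i\cap\gamma S_i$ is infinite. Let $W<\Gamma$ be the subgroup fixing both $x_i$ and $\gamma x_i$. It has finite index in each of the two stabilizers. So $\Delta_i\cap W$ is cocompact on $S_i$, and $\gamma\Delta_i\gamma^{-1}\cap W$ is cocompact on $\gamma S_i$. Hence there are two distinct vertices of $S_i\cap\gamma S_i$ that lie in the same orbit for each of these two groups. As $W$ acts freely on $T_{i'}$, the two groups have a non-trivial element in common. Malnormality gives $\gamma\in\Phi_i$, and then $\gamma\in\Delta_i$.
\end{proof}

\section{A proper action on a product of trees.}\label{sec:proper}

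Let $\Lambda_1,\Lambda_2$ be two copies of the simple lattice $\Lambda$. We identify the subgroup $\Delta$ of $\Lambda_i$ with the subgroup $\Delta_i$ of the lattice $\Gamma$ of Proposition~\ref{prop:gamma}, and we put
$$G=\Lambda_1*_{\Delta_1}\Gamma*_{\Delta_2}\Lambda_2,\qquad G_1=\Lambda_1*_{\Delta_1}\Gamma\ <\ G .$$
The vertex groups have finite $2$-dimensional classifying spaces and the edge groups are free of finite rank. So $G$ and $G_1$ have finite $2$-dimensional classifying spaces, and in particular they are finitely presented and torsion-free. We denote by $\mathcal B$ the Bass--Serre tree of $G$.

\begin{defn}[the trees $\TT_{i,j}$]
Let $i,j\in\{1,2\}$. To each vertex group we associate a tree on which it acts.
\begin{enumerate}
\item To $\Gamma$ we associate $T_{i'}$.
\item To $\Lambda_i$ we associate $S_i$, viewed as a uniform subdivision of the $j$-th factor of $T\times T$. By Lemma~\ref{lem:diagonal} this action extends the action of $\Delta_i$ on $S_i$.
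\item To $\Lambda_{i'}$ we associate the star whose tips are the elements of $\Lambda_{i'}/\Delta_{i'}$.
\end{enumerate}
We attach the second tree to the first along the inclusion $S_i\subset T_{i'}$, which is $\Delta_i$-equivariant. We attach the third to the first by identifying the tip $\Delta_{i'}$ with $x_{i'}$, both points being fixed by $\Delta_{i'}$.

Inducing to $G$, we get one tree for each vertex of $\mathcal B$, and one identification of subtrees for each edge of $\mathcal B$. The quotient graph is $\TT_{i,j}$. It carries an action of $G$. Its base point $o$ is the vertex $x_{i'}$ in the tree of the coset $\Gamma$.
\end{defn}

Gluing two trees along a non-empty subtree produces a tree. Working outwards in $\mathcal B$, we see that $\TT_{i,j}$ is a tree in which all the pieces embed. An edge of $\mathcal B$ divides the pieces into two families. Their unions are two subtrees that cover $\TT_{i,j}$ and meet exactly in the {\em attaching set} of this edge. So every path from one of these subtrees to the other meets the attaching set.

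To describe the attaching sets, consider the following subsets of $T_1\times T_2$:
$$B_0=\{(x_1,x_2)\},\qquad B_1=\{x_1\}\times S_1,\qquad B_2=S_2\times\{x_2\}.$$
If we put $\Delta_0=\{1\}$, then $\Delta_l$ acts cocompactly on $B_l$ for $l=0,1,2$. When working in $\TT_{i,j}$ we write $\pr$ for the projection $T_1\times T_2\to T_{i'}$. Then $\pr B_0=\{o\}$, and for $l=1,2$ the attaching set of the edge $g\Delta_l$ is $g\pr B_l$.

\begin{prop}\label{prop:proper}
The group $G$ acts properly on $\TT_{1,1}\times\TT_{1,2}\times\TT_{2,1}\times\TT_{2,2}$. The group $G_1$ acts properly on $\TT_{1,1}\times\TT_{1,2}\times\TT_{2,1}$.
\end{prop}

\begin{proof}
Let $g\in G$ move the base point by at most $r$ in each of the four trees. Following the geodesic of $\mathcal B$ from $\Gamma$ to $g\Gamma$, we write
$$g=\gamma_0\lambda_1\gamma_1\cdots\lambda_n\gamma_n,\qquad \gamma_m\in\Gamma,\quad\lambda_m\in\Lambda_{i_m}\setminus\Delta_{i_m},$$
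where $\gamma_m\notin\Delta_{i_m}$ whenever $0<m<n$ and $i_m=i_{m+1}$. Put $i_0=i_{n+1}=0$. We bound in turn $n$, the $\gamma_m$ and the $\lambda_m$.

In $\TT_{i,1}$, each index $m$ with $i_m=i'$ gives a star of which the geodesic $[o,go]$ meets two distinct tips. So the geodesic passes through the centre of this star. There are thus at most $r$ such indices for each $i$, and $n\le2r$.

Let $0\le m\le n$ and $g_m=\gamma_0\lambda_1\cdots\gamma_{m-1}\lambda_m$, with $g_0=1$. In each of the four trees, $[o,go]$ meets both $g_m\pr B_{i_m}$ and $g_m\gamma_m\pr B_{i_{m+1}}$. So the projections of $B_{i_m}$ and $\gamma_mB_{i_{m+1}}$ are at distance at most $r$ in $T_1$, and also in $T_2$. These two sets are products, so they are at distance at most $2r$ in $T_1\times T_2$. Since $\Delta_l$ is cocompact on $B_l$ and $\Gamma$ acts properly, there is a finite symmetric set $E\subset\Gamma$, depending only on $r$, such that $\gamma_m\in\Delta_{i_m}E\Delta_{i_{m+1}}$. We absorb the two outer factors into $\lambda_m$ and $\lambda_{m+1}$. This preserves the conditions on the decomposition, so we may assume that all the $\gamma_m$ lie in $E$.

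Finally fix $m$ with $1\le m\le n$, and put $i=i_m$. We work in $\TT_{i,j}$, where $j$ is $1$ or $2$. Let $\pi$ be the nearest point projection onto the subtree $S_i$. Let $K\subset S_i$ be the union of the sets $\pi(\gamma\pr B_l)$ for $\gamma\in E$ and $l\in\{0,1,2\}$, leaving out the pairs with $l=i$ and $\gamma\in\Delta_i$. The projection onto $S_i$ of a subtree is either its intersection with $S_i$ or a single vertex. So $K$ is finite, by Proposition~\ref{prop:gamma}(3). It depends only on $r$ and $i$.

Write $g=a\lambda_mb$, with $a=\gamma_0\lambda_1\cdots\gamma_{m-1}$ and $b=\gamma_m\lambda_{m+1}\cdots\gamma_n$. The geodesic from $a^{-1}o$ to $S_i$ meets $\gamma_{m-1}^{-1}\pr B_{i_{m-1}}$, and the geodesic from $bo$ to $S_i$ meets $\gamma_m\pr B_{i_{m+1}}$. By the condition on the decomposition, neither of these two sets was left out in the definition of $K$. Hence $\pi(a^{-1}o)$ and $\pi(bo)$ lie in $K$. The map $\pi$ is $1$-Lipschitz, and it commutes with $\lambda_m$ because $\lambda_m$ preserves $S_i$. Therefore
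$$d(K,\lambda_mK)\le d\big(\pi(a^{-1}o),\pi(\lambda_mbo)\big)\le d(o,go)\le r .$$
This holds for $j=1$ and for $j=2$. So $\lambda_m$ moves a base vertex by a bounded amount in both factors of $T\times T$, and it lies in a finite set that depends only on $r$.

We have shown that there are finitely many possibilities for $g$. When $g\in G_1$ we have $i_m=1$ for $1\le m\le n$, and the argument does not need the tree $\TT_{2,2}$.
\end{proof}

\section{Applications.}\label{sec:applications}

We now prove the remaining statements of the Introduction. When $\Gamma$ acts on a cubing, $\HH_0\sqcup\HH_1\sqcup\HH_2$ denotes the partition given by Corollary~\ref{cor:types}, where $V_i$ is the stabilizer of $x_i$.

\begin{lem}\label{lem:empty}
Let $i\in\{1,2\}$ and let $\Lambda_i*_{\Delta_i}\Gamma$ act on a locally finite cubing. Then $\Lambda_i$ preserves every half-space that has finite $\Delta_i$-orbit, and $\HH_i$ is empty.
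\end{lem}

\begin{proof}
By Lemma~\ref{lem:diagonal} the group $\Delta_i$ is cocompact on each of the two trees of $\Lambda_i$. Moreover $\Lambda_i$ has no proper finite index subgroup. So the first assertion follows from Theorem~\ref{thm:orbits}.

Since $\Delta_i<V_i$, this applies to every member of $\HH_i$. The kernel of the action of $\Gamma$ on $\HH_i$ therefore contains $\Delta_i$. It is a non-trivial normal subgroup of $\Gamma$, so it has finite index. But all $\Gamma$-orbits in $\HH_i$ are infinite. Hence $\HH_i=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The group $G_1$ acts properly on a product of three trees by Proposition~\ref{prop:proper}. Let it act on a locally finite cubing. By Lemma~\ref{lem:empty} we have $d=d_{\HH_0}+d_{\HH_2}$. By Corollary~\ref{cor:types} the orbits of $V_2$ on vertices are then bounded, and so finite. As $V_2$ is infinite, every vertex has infinite stabilizer.
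\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G^0$ be the normal closure of $\Lambda_1\cup\Lambda_2$ in $G$. The group $G/G^0$ is the quotient of $\Gamma$ by the normal closure of $\Delta_1\cup\Delta_2$, so it is finite, say of order $n$. Thus $G^0$ has a finite $2$-dimensional classifying space, and (1) follows from Proposition~\ref{prop:proper}.

Consider first an action of the whole group $G$ on a locally finite cubing. By Lemma~\ref{lem:empty} both $\HH_1$ and $\HH_2$ are empty. So $\Gamma$ has bounded orbits, by Corollary~\ref{cor:types}. By local finiteness it has finite orbits on oriented edges, and hence on half-spaces. By Lemma~\ref{lem:empty} again, $\Lambda_1$ and $\Lambda_2$ preserve every half-space. They therefore act trivially, and so does $G^0$.

Now let $G^0$ act on a locally finite cubing $X$. The maps $f:G\to X$ that satisfy $f(hg)=hf(g)$ for all $h\in G^0$ and $g\in G$ form a locally finite cubing isomorphic to $X^n$. The group $G$ acts on it by right translation of the argument, and we have just seen that $G^0$ must act trivially. The evaluation $f\mapsto f(1)$ is a $G^0$-equivariant map onto $X$. So $G^0$ acts trivially on $X$, which proves (2).
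\end{proof}

The group $G^0$ belongs to the first of Cornulier's classes and to neither of the other two. Thompson's group $F$ belongs to the second class and to neither of the other two. This proves Corollary~\ref{cor:classes}.

\end{document}
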